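\documentclass[a4paper]{llncs}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Regular colored graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
The degree of a regular colored graph plays, in dimension $D\ge3$, the part that the genus plays for maps. Gurau and Schaeffer enumerated the graphs of fixed degree. We let the degree $\delta$ grow with the size $k$, at any rate up to essentially the largest possible one, and give a single explicit formula for the number of graphs up to a factor $k^{O(1)}e^{o(\delta)}$. It has a transition at $\delta=k^{3/5}$ in every dimension, and a second one at $k^{1/3}$ for $D=4$ and at $k^{1/7}$ for $D=5$. We also find, for all $D$, the integers that occur as degrees and the exact singular exponent at each of them.
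\end{abstract}

\section{Introduction}
\subsubsection{Context.}
Fix $D\ge3$. A \emph{colored graph} is a connected bipartite graph, with black and white vertices, in which every vertex meets exactly one edge of each color $0,\dots,D$. These graphs encode colored triangulations and are the Feynman graphs of colored tensor models. The \emph{size} $k$ of a graph is its number of black vertices, and its \emph{faces} are the cycles that alternate two colors. A graph with $F$ faces has \emph{degree}
\[
\delta=gk+D-F,\qquad\text{where } g=\tbinom D2 .
\]
The degree lies between $0$ and $g(k-1)$, and it indexes the $1/N$ expansion \cite{Gur}. Let $h(k,\delta)$ be the number of colored graphs of size $k$ and degree $\delta$, rooted at an edge of color $0$.

Gurau and Schaeffer \cite{GS} proved that for fixed $\delta$ the series $\sum_k h(k,\delta)z^k$ is algebraic, with a dominant singularity $(1-z/z_0)^{-B/2}$ at $z_0=D^D/(D+1)^{D+1}$. They give for $B$ the value
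\begin{equation}\label{eq:GS}
\max\{3q+2c-1\mid Dq+(D-2)c\le\delta,\ q,c\in\N\}.
\end{equation}
This leaves two questions. The first is what happens when $\delta$ grows with $k$. The second concerns fixed $\delta$. The extremal graphs of \cite{GS} have degree exactly $Dq+(D-2)c$. For other degrees their argument only bounds $B$ from above, and it does not say whether the degree occurs at all.

\subsubsection{Our results.}
Let
\[
\alpha=\frac{D^3}{12(D+1)},\qquad \beta=\frac{D^2}{2(D-1)}\ \text{ if } D\ge4,\qquad \beta=\frac54\ \text{ if } D=3 ,
\]
and for $m,q,c\in\N$ let
\[
W(m,q,c)=(m!)^{D-1}\binom{(D+1)k}{k-m}\cdot\frac{(\alpha k^3)^{q/2}}{\sqrt{q!}}\cdot\frac{(\beta k)^c}{c!}.
\]

\begin{theorem}\label{thm:main}
For every $D\ge3$ there is a constant $C_0$ such that, as $\delta\to\infty$ and uniformly in $k$,
\[
h(k,\delta)=k^{O(1)}e^{o(\delta)}\,\max\{W(m,q,c)\mid gm+Dq+(D-2)c\le\delta\},
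\]
provided that $\delta\le gk-C_0\log k$ and that $\delta$ is even when $D$ is even. The upper bound holds for all $\delta\le gk$.
\end{theorem}

The three factors of $W$ count a uniformly random piece of size $m$, a cubic network of chains with $q$ independent cycles, and $c$ leaves of that network. Away from two thresholds one of them takes almost all the degree.

\begin{corollary}\label{cor:phases}
Let $\theta=(6-D)/(D+2)$. Under the same hypotheses, and up to a factor $k^{O(1)}e^{o(\delta)}$, the number $h(k,\delta)$ equals
\[
\begin{array}{lll}
\text{(a)}\quad&\displaystyle (m!)^{D-1}\binom{(D+1)k}{k-m},\quad m=\lfloor\delta/g\rfloor,\qquad&\text{if }\ \delta\gg k^{3/5};\\[3mm]
\text{(b)}&z_0^{-k}\,\big(e\alpha Dk^3/\delta\big)^{\delta/(2D)}&\text{if }\ k^\theta\ll\delta\ll k^{3/5};\\[2mm]
\text{(c)}&z_0^{-k}\,\big(e\beta(D-2)k/\delta\big)^{\delta/(D-2)}&\text{if }\ \delta\ll k^\theta .
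\end{array}
\]
Range (b) is empty for $D=3$, and range (c) is empty for $D\ge6$.
\end{corollary}

At fixed degree we obtain a complete answer. Write $\Delta(a)=a(a+1)/2$ and $f(a)=a(D-1-a)$, and let
\[
\Sigma_D=\Big\{f(a)+Dr-2j\ \Big|\ a,r,j\in\N,\ \ a\le\tfrac{D-1}2,\ \ j\le\Delta(\min(a,r))\Big\}.
\]

\begin{theorem}\label{thm:fixed}
Let $D\ge3$.
\begin{enumerate}
\item A colored graph of degree $\delta$ exists if and only if $\delta\in\Sigma_D$.
\item For fixed $\delta\in\Sigma_D\setminus\{0\}$ there is $K_\delta>0$ such that $h(k,\delta)\sim K_\delta\, z_0^{-k}k^{B_\delta/2-1}$, where
\[
B_\delta=\max\big\{3q+2c-1\ \big|\ \delta=Dq+\delta_1+\dots+\delta_c,\ \ q,c\in\N,\ \ \delta_i\in\Sigma_D\setminus\{0\}\big\}.
\]
\end{enumerate}
\end{theorem}

For example, in dimension $7$ the missing degrees are $1,2,3,4,6,11$. For $D\le6$ the exponent $B_\delta$ agrees with \eqref{eq:GS}, but for larger $D$ it can be smaller. For $D=7$ one has $B_8=1$, while \eqref{eq:GS} gives $2$. For $D=9$ the two differ at every $\delta=9n+1$ with $n\ge2$.

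\subsubsection{Discussion.}
In the linear regime Theorem~\ref{thm:main} has the precision $e^{o(k)}$ that Budzinski and Louf \cite{BL} reached for surface triangulations of high genus. It also shows that the schemes which dominate at fixed degree stop dominating at $\delta=k^{3/5}$, or earlier for $D=4,5$. It is not an asymptotic equivalent, and its lower bound omits the last $O(\log k)$ degrees. We leave these two points open.

The reduction to cores and chains, and the bound on the number of broken chains, are from \cite{GS}. Cubic diagrams are counted by Wright's method \cite{Wr}, which Fusy, Lionni and Tanasa \cite{FLT} applied to colored graphs of fixed SYK order. Uniform colored graphs were studied by Carrance \cite{Ca}. Our encoding is in the spirit of the one used by Chapuy and Perarnau \cite{CP} for manifolds. Treating faces as curves on a jacket goes back to crystallization theory \cite{Ga}. The parity condition is due to Casali and Grasselli \cite{CG}, and the shape of $\Sigma_D$ recalls the bands in Gr\"unbaum's problem on connecting lines \cite{SE}.

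The main new ingredient is Proposition~\ref{prop:key}. Once melons and chains are accounted for, a graph with many faces has many short non-separating cycles, and such graphs are superexponentially rare.

\subsubsection{Organization of the paper.}
Section~\ref{sec:not} collects definitions and the results of \cite{GS} that we use. Section~\ref{sec:deg} determines the possible degrees. Section~\ref{sec:blocks} cuts graphs into blocks and completes the proof of Theorem~\ref{thm:fixed}. Blocks are counted in Section~\ref{sec:count}, using an inequality proved in Section~\ref{sec:key}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:enum}, and its corollary in Section~\ref{sec:phases}.

\section{Notation and background}\label{sec:not}

The constants $C$, and those implied by $O(\cdot)$, depend only on $D$. A constant $C_\eps$ may also depend on $\eps$. Their values may change from line to line. A factor $k^{O(1)}$ lies between $k^{-C}$ and $k^C$.

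Each of the $D!$ cyclic orders of the colors, read clockwise at black vertices and counterclockwise at white ones, embeds a graph in an oriented surface called a \emph{jacket} $J$. Its $F_J$ faces are the faces of the graph whose two colors are consecutive. On average over $J$, the number $F_J$ equals $2F/D$ and the genus equals $\delta/D$.

The \emph{sum} of two rooted graphs is obtained by cutting both root edges and reconnecting them crosswise. This destroys $D$ faces, so sizes and degrees add. Taking one new edge as root and recording the other gives
\begin{equation}\label{eq:sum}
h(k_1+k_2,\delta_1+\delta_2)\ge h(k_1,\delta_1)\,h(k_2,\delta_2)/(k_1+k_2).
\end{equation}

We shall put \emph{marks} on edges, possibly several in a row, and the root counts as a mark. A \emph{ring} is a colored circle without vertices; it has $D$ faces and degree $0$. A \emph{melon} is a pair of vertices joined by at least $D$ unmarked edges. A \emph{dipole} is a pair joined by exactly $D-1$ unmarked edges. Its other half-edges form two \emph{ends}, each made of two half-edges of one color.

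A \emph{chain} is a sequence of $p\ge2$ disjoint dipoles, consecutive ones being joined end to end by two unmarked edges. It is described by the $p+1$ colors of its successive ends. It is \emph{broken} if at least three colors occur, and \emph{unbroken} otherwise. Counting walks in the complete graph $K_{D+1}$ shows that the number $b_p$ of broken chains with $p$ dipoles and prescribed extreme colors satisfies
\begin{equation}\label{eq:bp}
b_p\le D^p/(D+1),\qquad b_p\sim D^p/(D+1)\quad(p\to\infty).
\end{equation}
To \emph{remove} a dipole or a chain, we delete it and weld the two dangling half-edges at each extremity.

We use the following facts from \cite{GS}.
\begin{description}
\item[(A)] (Sections 3.2 and 9.1.) In any dimension $D\ge3$, a graph of degree $0$ and size at least $2$ contains two disjoint pairs of vertices joined by $D$ edges each.
\item[(B)] (Sections 3.3 and 8.1.) Let $h^*(n,\delta)$ count the rooted graphs without melons, and let $T=1+zT^{D+1}$. Then $h(k,\delta)=\sum_n h^*(n,\delta)[z^{k-n}]T^{(D+1)n+1}$. By Lagrange inversion,
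\[
h(k,\delta)=\sum_{n\le k} h^*(n,\delta)\,\frac{(D+1)n+1}{Dk+n+1}\binom{(D+1)k}{k-n},
\]
and the fraction lies between $1/(Ck)$ and $1$.
\item[(C)] (Sections 4 and 5.1.) In a rooted graph without melons, the maximal chains are vertex disjoint. Shortening an unbroken one by two dipoles, keeping at least two, preserves the degree, the absence of melons and the system of maximal chains. A broken chain of $p$ dipoles contains $gp-D$ faces, and any other face entering it leaves by the same extremity.
\item[(D)] (Theorem 1 and Section 9.) Let $B$ be the largest number of maximal broken chains in a rooted graph of degree $\delta$ without melons. If $B\ge1$, then $\sum_kh(k,\delta)z^k$ behaves as a positive multiple of $(1-z/z_0)^{-B/2}$ at its dominant singularity. By \cite{FS}, $h(k,\delta)\sim K_\delta z_0^{-k}k^{B/2-1}$.
\item[(E)] (Section 6.1.) Let two vertices of $G$ be joined by exactly $D+1-t$ edges, with $1\le t\le D-1$. Delete them and weld the dangling half-edges color by color. If the components are $G_i$, with $t_i$ welds in $G_i$, then $\delta(G)\ge\sum_i\big(\delta(G_i)+f(t_i-1)\big)$.
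\end{description}

\section{The possible degrees}\label{sec:deg}

A \emph{pairing} of a graph is any bijection between its black and its white vertices. It turns the colors into permutations $\sigma_0,\dots,\sigma_D$ of $\{1,\dots,k\}$, which act transitively. Write $|\sigma|$ for $k$ minus the number of cycles of $\sigma$. Then
\begin{equation}\label{eq:perm}
\delta=\sum_{i<j}|\sigma_i^{-1}\sigma_j|-D(k-1)=D\ell-2n,
\end{equation}
where
\[
\ell=\sum_i|\sigma_i|-(k-1),\qquad n=\sum_{i<j}w_{ij},\qquad w_{ij}=\tfrac12\big(|\sigma_i|+|\sigma_j|-|\sigma_i^{-1}\sigma_j|\big).
\]
The $w_{ij}$ are integers, by the signature. In particular $\delta$ is even when $D$ is.

\subsection{Bands}

\begin{lemma}\label{lem:band}
For any pairing, write $n=\Delta(a)+j$ with $0\le j\le a$. Then $a\le\ell$ and $j\le\Delta(\ell-a)$.
\end{lemma}
\begin{proof}
We may assume $k\ge2$. Let $V_i\subset\mathbb R^k$ be the space of vectors summing to zero on each cycle of $\sigma_i$, so that $\dim V_i=|\sigma_i|$. By transitivity, $\ell$ is the \emph{nullity} $\sum\dim V_i-\dim\sum V_i$ of the family.

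We have $\dim(V_i+V_j)=k-o$, where $o$ is the number of orbits of $\langle\sigma_i,\sigma_j\rangle$. Clearly $|\sigma_i^{-1}\sigma_j|\le k-o$, and Euler's formula gives $|\sigma_i|+|\sigma_j|+|\sigma_i^{-1}\sigma_j|\ge2(k-o)$. Hence
\[
\tfrac12\dim(V_i\cap V_j)\le w_{ij}\le\dim(V_i\cap V_j).
\]
Let $b+1$ be the largest number of $V_i$ that contain a common line, and let $n'=\sum_{i<j}\dim(V_i\cap V_j)$. Then $\Delta(b)\le n\le n'$, so $b\le a$. We bound $n'$ in three ways.

Let $\ell_i$ be the nullity of $V_0,\dots,V_i$, and let $p_i=\sum_{i'<i}\dim(V_{i'}\cap V_i)$. The spaces in this sum have nullity at most $\ell_{i-1}$. They lie in $V_i\cap(V_0+\dots+V_{i-1})$, which has dimension $r_i=\ell_i-\ell_{i-1}$. Therefore $p_i\le\ell_i$ always, $p_i=0$ if $r_i=0$, and $p_i\le b$ if $r_i=1$. This gives
\begin{equation}\label{eq:n1}
n'\le\Delta(\ell)
\end{equation}
for any family of subspaces, and in particular $a\le\ell$.

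Next take the quotient by a line contained in $b+1$ of the spaces. The nullity drops by $b$ and $n'$ drops by at most $\Delta(b)$, so \eqref{eq:n1} gives
\begin{equation}\label{eq:n2}
n'\le\Delta(b)+\Delta(\ell-b).
\end{equation}

Finally let $Q(x)=x(x+2)/4$, so that $Q(x)-Q(x-2)=x$ and $Q(x)-Q(x-1)\ge x/2$. Then $p_i\le Q(\ell_i)-Q(\ell_{i-1})$, except that for $r_i=1$ we must add $(\min(\ell_i,b)-\ell_i/2)_+$. These corrections sum to at most $b^2/2$, so
\begin{equation}\label{eq:n3}
n'\le Q(\ell)+b^2/2 .
\end{equation}

Put $r=\ell-a$ and suppose that $j>\Delta(r)$. Then $a\ge\Delta(r)+1$ and $n>\Delta(a)+\Delta(r)$. If $b\ge r$, then $r\le b\le a$, and convexity contradicts \eqref{eq:n2}. If $b<r$, then $a-r\ge\Delta(b)+1$, so $(a-r)^2\ge4\Delta(b)\ge2b^2$. Since $\Delta(a)+\Delta(r)=Q(\ell)+(a-r)^2/4$, this contradicts \eqref{eq:n3}. \qed
\end{proof}

\subsection{Choosing the pairing}
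Let $A=\lfloor(D-1)/2\rfloor$.

\begin{lemma}\label{lem:pairing}
If $D\ge4$ and $\delta<2f(A)$, there are a pairing and integers $p_i\in[0,A]$ such that $\ell=\sum p_i$ and $\delta\ge\sum f(p_i)$.
\end{lemma}
\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. We first show that some two vertices are joined by at least $(D+1)/2$ edges. Suppose that all multiplicities are at most $D/2$. Then $k\ge3$.

If $k\ge4$, note that $|\sigma^{-1}\tau|$ is at least half the number of points where $\sigma$ and $\tau$ differ. The squared multiplicities at a vertex sum to at most $D^2/2+1$. So \eqref{eq:perm} gives
\[
\delta\ge\tfrac k4\big((D+1)^2-\tfrac{D^2}2-1\big)-D(k-1)=\tfrac k8D(D-4)+D\ge\tfrac12D(D-2).
\]
As $\delta$ is an integer, $\delta\ge2f(A)$, a contradiction.

If $k=3$, let $e_1\ge e_2\ge e_3$ and $o_1\ge o_2\ge o_3$ count how often the three even and the three odd permutations occur, with sums $E$ and $O$. The multiplicities are the numbers $e_i+o_j$, and
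\[
\sum_{i<j}|\sigma_i^{-1}\sigma_j|=\tfrac12(D+1)^2-\tfrac12\Big(2\sum e_i^2-E^2\Big)-\tfrac12\Big(2\sum o_i^2-O^2\Big).
\]
Let $\xi=2e_1-E$ and $\xi'=2o_1-O$, so that $\xi+\xi'<0$. The first bracket equals $\xi^2-4e_2e_3$. If $\xi\le0$, then $|\xi|\le e_3$ and the bracket is at most $-3\xi^2$. The same holds for the second bracket with $\xi'$. The smaller of $\xi,\xi'$ is negative and has the larger absolute value, so the brackets have a nonpositive sum. Thus $\delta\ge(D-1)^2/2\ge2f(A)$, again a contradiction.

Now pair two vertices joined by $D+1-t$ edges, with $t\le A+1$, and apply (E). Each $G_i$ has degree less than $2f(A)$, so it has a suitable pairing by induction. For the resulting pairing of $G$, the new point is moved by $t$ of the permutations. Hence $\ell=\sum_i(\ell(G_i)+t_i-1)$, and we add the numbers $t_i-1$ to the list. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}(1)}

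\paragraph{Every element of $\Sigma_D$ is a degree.}
Take $a+1$ copies of $(12)$ in $S_2$, the other colors being the identity. This graph has degree $f(a)$. The permutations $(12),(13),(23)$ in $S_3$, completed by identities, give degree $D$. By taking sums we obtain the case $j=0$.

For $j\ge1$, write $j=\Delta(s)-y$ with $0\le y<s\le\min(a,r)$, and let $d=s-y$. In $S_3$ take $a-d+1$ copies of $(12)$, one of $(13)$, $y$ of $(23)$, $d$ of $(123)$ and $D-1-a-y\ge0$ of the identity. Then $\ell=a+s$ and
\[
n=\tbinom{a-d+1}2+\tbinom y2+2\tbinom d2+d(a-d+2+y)=\Delta(a)+j .
\]
The degree is $f(a)+Ds-2j$, and we add $r-s$ graphs of degree $D$.

\paragraph{Every degree lies in $\Sigma_D$.}
Since $\Sigma_3=\N$, let $D\ge4$. First suppose $\delta\ge2f(A)$. Taking $a=A$ and $r\ge A$ shows that $\Sigma_D$ contains $2f(A)+Di+2j'$ for all $i\ge0$ and $0\le j'\le\Delta(A)$.
\begin{itemize}
\item If $D$ is even, this covers all even $\delta\ge 2f(A)$.
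\item If $D\ge7$ is odd, then $\Delta(A)\ge D-1$, so only odd offsets smaller than $D$ remain. They are covered by $r=A-1$, which gives $2f(A)-1+2j'$ for $0\le j'\le\Delta(A-1)$, where $\Delta(A-1)\ge A$.
\item If $D=5$, then $\Sigma_5$ contains $\{3,\dots,7\}+5\N$.
\end{itemize}

Now suppose $\delta<2f(A)$ and take the pairing of Lemma~\ref{lem:pairing}. Concavity gives $f(p_i)\ge p_if(A)/A$, so $\ell<2A$. Write $n=\Delta(a)+j$ as in Lemma~\ref{lem:band}. If $a\le A$, then $\delta=f(a)+D(\ell-a)-2j$ lies in $\Sigma_D$ by that lemma. If $a>A$, put $r=\ell-A$, so that $0<r<A$. Then $\delta=f(A)+Dr-2j'$ with $j'=n-\Delta(A)\ge0$. Concavity gives $\delta\ge f(A)+f(r)$, which means $j'\le\Delta(r)$. \qed

\medskip
In particular every positive degree is at least $D-2$, as was shown in \cite{GS}.

\section{Blocks}\label{sec:blocks}

Let $G$ be a rooted graph of degree $\delta>0$ without melons. Remove its $B$ maximal broken chains and mark each weld. The components are the \emph{blocks} of $G$. They are marked colored graphs or rings, and they contain no melon and no broken chain.

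The \emph{diagram} $\Gamma$ of $G$ is the connected multigraph with a vertex $v$ for each block and an edge for each removed chain, rooted at the block that carries the root. Let $\delta_v$ be the degree of the block $v$ and $t_v$ its valence in $\Gamma$. Let $q$ be the cycle rank of $\Gamma$, and $c$ the number of blocks of positive degree. Counting faces with (C) gives
\begin{equation}\label{eq:add}
\delta=Dq+\sum_v\delta_v .
\end{equation}

Give a block of size $m$ the weight $D^{-m}$. The smallest blocks are known \cite[Sections 8.3 and 9.1]{GS}, \cite{KOR}.
\begin{itemize}
\item A non-root block of degree $0$ has at least three marks. With exactly three, it is a ring, or the graph of size $1$ with marks on three distinct edges. With labeled marks, these blocks have total weight
\[
v_3=2(D+1)+(D+1)D(D-1)/D=(D+1)^2 .
\]
\item A non-root block of degree $D-2$ with one mark is a \emph{necklace}: an unbroken chain of $2j$ dipoles whose extremities are joined to each other.
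\end{itemize}
There are $\binom{D+1}2$ necklaces for each $j\ge1$, one for each pair of end colors, and each can be marked in $D+1$ ways. There is one exception. For $D=3$ and $j=1$, complementary pairs give the same graph, so there are $3$ necklaces instead of $6$. (The series for degree $D-2$ in \cite{GS} counts these twice; indeed $h(2,1)=3$ for $D=3$.) The total weight of the marked necklaces is therefore
\begin{equation}\label{eq:v1}
v_1=(D+1)\Big(\frac{\binom{D+1}2}{D^2-1}-\frac{\mathbf 1_{D=3}}3\Big)=\frac{\beta}{2\kappa},\qquad\text{where }\kappa=\frac D{2(D+1)} .
\end{equation}
We call these two kinds of blocks \emph{regular}, and all others \emph{exceptional}.

A \emph{cubic diagram} of type $(q,c)$ is a connected multigraph of cycle rank $q$ with one root leaf and $c$ other leaves, all other vertices being trivalent. It has $2q+c-1$ trivalent vertices and $B_0=3q+2c-1$ edges.

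Any diagram can be \emph{resolved} into a cubic one. Attach a pendant leaf to each vertex of positive degree, and a pendant root leaf to the root vertex. All the original vertices now have valence at least $2$. Smooth those of valence $2$, and expand those of valence at least $4$ into trivalent caterpillars. The result has type $(q,c)$, and $\Gamma$ is recovered by contracting a set $S$ of its edges. Thus
\begin{equation}\label{eq:B}
B=3q+2c-1-|S| .
\end{equation}
If $s_v$ edges of $S$ contract to $v$, then $t_v\le s_v+3$. An exceptional block with $s_v=0$ is the root block or a leaf of degree greater than $D-2$.

\subsubsection{Proof of Theorem~\ref{thm:fixed}(2).}
By \eqref{eq:add}, \eqref{eq:B} and the first part of the theorem, $B\le B_\delta$. Conversely, let $\delta=Dq+\delta_1+\dots+\delta_c$ and take a cubic diagram of type $(q,c)$. Put rings at its root and at its trivalent vertices, and broken chains on its edges. At the $i$-th leaf put a graph of degree $\delta_i$ and of minimal size, with one mark. By minimality this graph has no two vertices joined by $D$ edges. So no melon is created and none of the chains can be extended. The result has degree $\delta$ and at least $3q+2c-1$ maximal broken chains, and we conclude by (D). \qed

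\section{Counting blocks}\label{sec:count}

Let $Z_t(\delta)$ be the total weight of the blocks of degree $\delta$ with $t\ge1$ labeled marks, the root being treated as an ordinary mark. Let
\[
\Phi(x)=(x!)^{2/D}\,(g^{D-1}D)^{-x/g}.
\]
By Stirling's formula, $\Phi(gm)=(m+2)^{O(1)}(m!)^{D-1}D^{-m}$.

\begin{proposition}\label{prop:blocks}
For every $\eps>0$ we have $Z_t(\delta)\le t!\,C_\eps^{\,t}\,e^{\eps\delta}\,\Phi(\delta)$ for all $t\ge1$ and $\delta\ge0$.
\end{proposition}

Call a marked colored graph \emph{reduced} if it has no melon and no chain of more than three dipoles. Let $\nu$ be the largest number of vertex disjoint cycles along which one of its jackets can be cut without being disconnected. Since $\nu$ is at most the genus of that jacket, $\nu=O(\delta)$.

\begin{proposition}\label{prop:key}
A reduced graph with $t\ge1$ marks has $O(\nu+t)$ faces. In particular its size is $O(\delta+t)$.
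\end{proposition}

This is proved in Section~\ref{sec:key}. To use it, say that cycles $\gamma_1,\dots,\gamma_\rho$ form a \emph{triangular family} if each $\gamma_i$ has an edge $e_i$ that lies on none of $\gamma_1,\dots,\gamma_{i-1}$.

\begin{lemma}\label{lem:encode}
Fix $L$. The number of rooted graphs of size $m$ having a triangular family of $\rho\ge1$ cycles, each a face or of length at most $L$, is at most $m\,(m!)^{D-1}\,m^{-\rho}\,(C_Lm/\rho)^{3\rho}$.
\end{lemma}
\begin{proof}
Label the black and the white vertices, with the root edge at the black vertex $1$. Each rooted graph has $m!\,(m-1)!$ such labelings. We record three things.
\begin{itemize}
\item The set of black ends and colors of the edges $e_i$. There are at most $(Cm/\rho)^\rho$ choices.
\item For each $e_i$, the word of colors read along $\gamma_i-e_i$ from the black end. For a face, this word is given by a color and a length, and the lengths of all faces sum to $D(D+1)m$. There are at most $(C_Lm/\rho)^\rho$ choices.
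\item All other edges. If $\rho_j$ of the $e_i$ have color $j$, there are $\prod_jm!/\rho_j!\le(m!)^{D+1}(C/\rho)^\rho$ choices.
\end{itemize}
These data determine the graph. Indeed, the word of the first missing $e_i$ runs through known edges only, and any word that can be followed through known edges reveals the correct white end. \qed
\end{proof}

\begin{lemma}\label{lem:tri}
Suppose that $s\ge0$ vertex disjoint cycles do not disconnect some jacket. Then the graph has a triangular family of at least $2F/D+s/(2\cdot D!)-1$ cycles, each a face or one of the $s$ cycles.
\end{lemma}
\begin{proof}
Let $J$ be that jacket. Its dual graph has a spanning tree that crosses none of the $s$ cycles; root this tree. List the $s$ cycles first, and then the non-root faces of $J$ by decreasing distance to the root, each with the edge that separates it from its parent. This is a triangular family of size $F_J-1+s$, which suffices if $F_J\ge2F/D-s/2$. Otherwise, by averaging, another jacket has at least $2F/D+s/(2\cdot D!)$ faces, and we use those faces alone in the same way. \qed
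\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:blocks}.}
Rings contribute at most $(D+1)(t-1)!$. In any other block all chains are unbroken. By (C), shortening each maximal one to two or three dipoles gives a reduced graph $H$ of the same degree. Let $H$ have size $m$ and $F$ faces, so that $gm=\delta+F-D$ and $m=O(\delta+t)$. It has at most $F$ maximal chains, so the blocks that reduce to $H$ have total weight at most $(1-D^{-2})^{-F}D^{-m}$.

The marks can be placed on a given rooted graph of size $m$ in
\[
t!\binom{(D+1)m+t-1}{t}\le t!\,C_\eps^{\,t}e^{\eps\delta}
\]
ways. Moreover $(m!)^{D-1}D^{-m}\le(m+2)^{C}\,\Phi(\delta)\,C^Fm^{2F/D}$. By Lemma~\ref{lem:encode}, the graphs $H$ of size $m$ with a triangular family of size $\rho$ thus contribute at most $t!\,C_\eps^{\,t}e^{\eps\delta}\Phi(\delta)(m+2)^{C}$ times
\[
R=C^F\,m^{2F/D-\rho}\,(C_Lm/\rho)^{3\rho}.
\]
By Lemma~\ref{lem:tri} we may always take $\rho=\lceil2F/D\rceil-1$, using faces only. Let $\eta>0$ be small. By Proposition~\ref{prop:key}, one of three cases occurs.
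\begin{itemize}
\item $F\le\eta m$. Then $R\le m\,e^{O(\eta\log(1/\eta))m}$, which is at most $m\,e^{\eps(\delta+t)}$ for $\eta$ small enough.
\item $t\ge\eta m/C$. Then $R\le C^m\le C_\eps^{\,t}$.
\item $\nu\ge\eta m/C$. The $\nu$ cycles are disjoint, so half of them have length at most $L=4C/\eta$. Lemma~\ref{lem:tri} lets us take $\rho=\lceil2F/D+\eta'm\rceil-1$, with $\eta'>0$ depending only on $\eta$. Then $R\le C_\eps^{\,m}m^{1-\eta'm}$, which is bounded by a constant depending on $\eps$.
\end{itemize}
Summing over the $O(\delta+t)$ values of $m$ and adjusting $\eps$ gives the result. \qed

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Let $H$ be reduced with $t\ge1$ marks, and put $K=\nu+t$. Call a connected subgraph \emph{nonplanar} if it has positive genus for the cyclic orders of some jacket. It then contains a cycle that does not separate its own ribbon surface. Cutting along such cycles in disjoint subgraphs leaves the jacket connected. Therefore
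\begin{equation}\label{eq:nonplanar}
H\text{ has at most } D!\,\nu\text{ vertex disjoint nonplanar subgraphs.}
\end{equation}
A \emph{bubble} is a component of the graph obtained by erasing one color. Let $V$ be the total number of bubbles. By \eqref{eq:nonplanar}, only $O(\nu)$ of them are nonplanar.

\begin{lemma}\label{lem:bubbles}
$F\le gV+O(\nu)$.
\end{lemma}
\begin{proof}
For a set $I$ of colors, let $n(I)$ be the number of components of the subgraph with colors in $I$. Let $\bar n_i$ be the mean of $n(I)$ over $|I|=i$.

Split the colors as $\{a,b\}\sqcup X\sqcup Y$ with $X,Y$ nonempty, and take a jacket with cyclic order $(a,X,b,Y)$. The faces of colors $a,b$ are disjoint curves on it. Each has the edges of $X$ on one side and those of $Y$ on the other. Cutting along all of them leaves one region for each component with colors $abX$, and one for each component with colors $abY$. The adjacency graph of these regions is connected, and the curves outside a spanning tree of it do not disconnect the jacket. Hence
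\[
n(ab)\le n(abX)+n(abY)+\nu .
\]
Averaging with $|X|=1$ gives $\bar n_2\le\bar n_3+\bar n_D+\nu$.

The function $n(I)$ is supermodular, so $\bar n_i$ is convex in $i$, and $\bar n_3\le\bar n_2-(\bar n_2-\bar n_D)/(D-2)$. It follows that $\bar n_2\le(D-1)\bar n_D+(D-2)\nu$. Finally $F=\binom{D+1}2\bar n_2$ and $V=(D+1)\bar n_D$. \qed
\end{proof}

\begin{lemma}\label{lem:dipoles}
The number of pairs of vertices joined by at least $D-1$ edges is $O(K)$.
\end{lemma}
\begin{proof}
At most $t$ such pairs involve a marked edge, and the others are dipoles. A dipole meets at most two others, so it suffices to bound a maximal family $\mathcal D$ of disjoint dipoles. Remove them all. Let $\Pi$ be the connected multigraph whose vertices are the resulting \emph{pieces} and whose edges are the dipoles of $\mathcal D$.

\emph{The cycle rank of $\Pi$ is $O(\nu)$.} Fix a spanning tree of $\Pi$, and consider the dipoles outside it with given end colors $x,y$. Choose two other colors $a,b$, and a jacket whose cyclic order has $a,b$ separating $x$ from $y$. Each of these dipoles contains a face of colors $a,b$ and length $2$, with one end on each side. Removing these dipoles leaves the graph connected, and each weld can be drawn on the corresponding side of the face. So cutting along these faces leaves the jacket connected, and there are at most $\nu$ of them.

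\emph{Pieces of valence at most $2$.} Only $O(K)$ of them carry a mark of $H$ or a loop of $\Pi$. Let $P$ be one of the others.
\begin{itemize}
\item Suppose $P$ has positive degree. Routing each weld through its dipole gives a subdivision of $P$ inside $H$, which is nonplanar. Nonadjacent pieces give disjoint subgraphs, and a third of these pieces are pairwise nonadjacent. By \eqref{eq:nonplanar} there are $O(\nu)$ of them.
\item Suppose $P$ has degree $0$ and is not a ring. It has at most two welds. By (A), or directly in size $1$, two of its vertices are joined by at least $D-1$ edges without welds. They form a melon of $H$ or a dipole disjoint from $\mathcal D$, which is impossible.
\item A ring with one weld would come from a melon, which is also impossible.
\end{itemize}
So all but $O(K)$ pieces of valence at most $2$ are \emph{plain}, that is, unmarked rings with two welds.

The sum of $(\text{valence}-2)$ over $\Pi$ is less than twice its cycle rank. Hence the pieces that are not plain have total valence $O(K)$. There is at least one such piece, since $t\ge1$. A path of $\Pi$ whose inner vertices are plain is a chain of $H$, so it has at most three edges. Thus $|\mathcal D|=O(K)$. \qed
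\end{proof}

By Lemma~\ref{lem:bubbles}, it remains to prove that $V=O(K)$.

\subsubsection{The case $D\ge4$.}
A planar bubble is a graph of degree $0$ in dimension $D-1\ge3$. By (A), or directly in size $1$, it contains two vertices joined by at least $D-1$ edges. Such a pair lies in at most $D+1$ bubbles, so $V=O(K)$ by Lemma~\ref{lem:dipoles}.

\subsubsection{The case $D=3$.}
By Euler's formula, a planar bubble with no face of length $2$ has at least six faces, and exactly six only if they all have length $4$. In the latter case call it a \emph{cube}. By \eqref{eq:nonplanar} and Lemma~\ref{lem:dipoles}, only $O(K)$ bubbles with at most six faces are not cubes. Each face lies in two bubbles, so Lemma~\ref{lem:bubbles} gives
\[
\sum_{\text{bubbles}}(\text{number of faces}-6)=2F-6V\le C\nu .
\]
Hence the bubbles other than cubes have $O(K)$ faces in total.

Call a vertex \emph{inner} if its four bubbles are cubes. A vertex of a cube that is not inner lies on a face of length $4$ belonging to a bubble that is not a cube. So there are $O(K)$ such vertices.

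At an inner vertex, steps along any two colors commute. Suppose that all vertices within distance $4$ of some vertex are inner. A walk of length $5$ from it repeats a color, so it can be shortened by commutations. Then $H$ has bounded size, and we are done. Otherwise every inner vertex is within distance $4$ of a vertex that is not inner. The nearest such vertex is adjacent to an inner one, so it lies in a cube. Hence $O(K)$ vertices lie in cubes, and $V=O(K)$. \qed

\section{Asymptotic enumeration}\label{sec:enum}

Let $M$ be the maximum in Theorem~\ref{thm:main}, and let $m_0=\lfloor\delta/g\rfloor$. Call a triple $(m,q,c)$ \emph{tight} if $\delta-C\le gm+Dq+(D-2)c\le\delta$. Since $W$ increases with $q$ for large $k$, the maximum is attained at a tight triple. By passing to subsequences, it suffices to treat the two overlapping regimes $\delta=o(k)$ and $k=o(\delta^{5/3})$.

\subsection{Three estimates}

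First let $\psi(n)=D^n\binom{(D+1)k}{k-n}$. Then $\psi(0)=k^{O(1)}z_0^{-k}$ and
\[
\frac{\psi(n+1)}{\psi(n)}=\frac{D(k-n)}{Dk+n+1}\le e^{-n/(2\kappa k)} .
\]
Consequently
\begin{equation}\label{eq:psi}
\psi(n+p)\le\psi(n)\,e^{-p(p-1)/(4\kappa k)},\qquad
\psi(n)=\psi(0)\,e^{-(1+o(1))n^2/(4\kappa k)+o(1)}\ \text{ if } n=o(k).
\end{equation}
Put $\Lambda(B)=(2e\kappa k/B)^{B/2}$ and $\Lambda(0)=1$. We have $p^Be^{-p^2/(4\kappa k)}/B!\le\Lambda(B)$ for all $p$, with equality up to a factor $O(\sqrt B)$ at $p^2=2\kappa kB$.

Next let $\tau(q,c)$ be the number of cubic diagrams of type $(q,c)$, each weighted by the inverse of the order of its automorphism group, acting on half-edges.

\begin{lemma}\label{lem:cubic}
For $1\le q+c=O(k)$ and $B_0=3q+2c-1$,
\[
\tau(q,c)\,(D+1)^q\,v_1^c\,\Lambda(B_0)=k^{O(1)}\,\frac{(\alpha k^3)^{q/2}}{\sqrt{q!}}\,\frac{(\beta k)^c}{c!}.
\]
\end{lemma}
\begin{proof}
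The series $y=\sum_c\tau(0,c)x^c$ satisfies $y=x+y^2/2$, so $1-y=\sqrt{1-2x}$. For $q\ge1$, a diagram of type $(q,c)$ is obtained by grafting a sequence of trees on each of the $3q-1$ edges of a diagram of type $(q,0)$. Hence
\[
\sum_c\tau(q,c)x^c=\tau(q,0)\,(1-2x)^{-(3q-1)/2}.
\]
A random cubic configuration, here with one extra leaf, is connected with probability bounded away from $0$ \cite{Bo}. So $\tau(q,0)$ is within a constant factor of $(6q-3)!!/\big((2q-1)!\,6^{2q-1}\big)=k^{O(1)}(3/2)^qq!$. In all cases,
\[
\tau(q,c)=k^{O(1)}\,\frac{(3/2)^q\,q!\,2^c\,(B_0/2)!}{c!\,(3q/2)!},\qquad
\Lambda(B_0)=k^{O(1)}\frac{(\kappa k)^{3q/2+c}}{(B_0/2)!},
\]
where $x!$ stands for Euler's function at $x+1$. We conclude by Stirling's formula, since $2\kappa v_1=\beta$ and $\big(\tfrac32(D+1)\big)^2\big(\tfrac23\kappa\big)^3=\alpha$. \qed
\end{proof}

\begin{lemma}\label{lem:dense}
Let $k=o(\delta^{5/3})$ and let $C_1$ be a constant. Then $C_1^{q+c}\,W(m,q,c)\le e^{o(\delta)}\,W(m_0,0,0)$, uniformly over tight triples.
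\end{lemma}
\begin{proof}
Let $\sigma=q+c$ and $j=m_0-m=(Dq+(D-2)c)/g+O(1)$. Since $2(D-2)/D\ge2/3$,
\[
(m_0!/m!)^{D-1}\ge(m_0/e)^{(D-1)j}\ge\delta^{2q+2c/3-C}\,C^{-\sigma}.
\]
Replacing $m_0$ by $m$ multiplies the binomial coefficient by at most $C^j$ if $m_0\le k/2$, and by at most $(Ck/j)^j$ in general. In both cases the factor is at most $(C\delta/j)^j$. With $X=k/\delta^{5/3}\to0$, we get
\[
\frac{W(m,q,c)}{W(m_0,0,0)}\le\delta^{C}\,(C\delta/\sigma)^{C\sigma}\,X^{3q/2+c}\le\delta^C\big((C\delta/\sigma)^CX\big)^\sigma .
\]
As $C_1X\to0$, the supremum over $\sigma$ of $C_1^\sigma$ times this bound is $e^{o(\delta)}$. \qed
\end{proof}

\subsection{The upper bound}

Rooted graphs have no nontrivial automorphisms. So the graphs without melons that have diagram $\Gamma$ are counted by choosing a block with labeled marks at each vertex and a broken chain on each edge, and dividing by $|\mathrm{Aut}\,\Gamma|$.

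Fix $q$ and $c$, and put $x=\delta-Dq-(D-2)c\ge0$ and $m=\lfloor x/g\rfloor$. The triple $(m,q,c)$ is tight. A block of degree $\delta_v$ has size at least $\delta_v/g$, so the blocks have total size at least $m$. We sum over the chains, of total length $p$, and apply (B). By \eqref{eq:bp} and \eqref{eq:psi}, this multiplies the weight of the blocks by at most
\begin{equation}\label{eq:chains}
(D+1)^{-B}\sum_{p\le k}\frac{p^B}{B!}\,\psi(m)\,e^{-p(p-1)/(4\kappa k)}\le Ck\,(D+1)^{-B}\,\psi(m)\,\Lambda(B).
\end{equation}

Put $x_v=\delta_v-(D-2)$ for blocks of positive degree and $x_v=0$ otherwise, so that $\sum x_v=x$. Regular vertices have weight $v_3$ or $v_1$. By Proposition~\ref{prop:blocks}, an exceptional vertex has weight at most $t_v!\,C_\eps^{\,t_v+1}e^{2\eps\delta_v}\Phi(x_v)$.

We read the factor $t_v!$ as the choice of a linear order on the half-edges at $v$. We then resolve $\Gamma$, placing these half-edges along the caterpillar in that order. The ordered diagram, with its degrees, is recovered from:
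\begin{itemize}
\item the cubic diagram and the set $S$ of $s$ contracted edges;
\item the set of the $n$ leaves with $x_v\ge1$, and the values $x_v$ there;
\item one of boundedly many ways to read each caterpillar.
\end{itemize}
The valences of the exceptional vertices sum to $O(s+n+1)$. Since $v_3=(D+1)^2$, the product of $(D+1)^{-B}$ and of the remaining vertex weights is at most
\[
C_\eps^{\,s+n+1}\,e^{2\eps\delta}\,(D+1)^q\,v_1^c\,\prod_v\Phi(x_v).
\]

For any $a>0$ one has $\sum_{j=1}^{y-1}(j!\,(y-j)!)^a\le C_a\,((y-1)!)^a$. By induction on $n$,
\[
\sum_{\substack{x_1+\dots+x_n=x\\ x_i\ge1}}\ \prod_i(x_i!)^{2/D}\le C^n\,((x-n+1)!)^{2/D}\le C^n\,(x!/n!)^{2/D}.
\]
The sum over the $n$ leaves and their degrees is therefore at most
\[
\Phi(x)\sum_n\binom cn\frac{C_\eps^{\,n}}{(n!)^{2/D}}\le C_\eps\,(1+\eps)^c\,\Phi(x).
\]
Also $\Lambda(B_0-s)\le\Lambda(B_0)\,(B_0/2\kappa k)^{s/2}$. Hence the sum over $S$ contributes a factor at most $\Lambda(B_0)\,(1+C_\eps\sqrt{\delta/k})^{B_0}$.

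Finally $\Phi(x)\psi(m)=k^{O(1)}W(m,0,0)$. With Lemma~\ref{lem:cubic} we obtain
\[
h(k,\delta)\le C_\eps\,k^{C}e^{C\eps\delta}\sum_{q,c}W(m,q,c)\,\big(1+C_\eps\sqrt{\delta/k}\big)^{3q+2c}.
\]
If $\delta=o(k)$, the last factor is $e^{o(\delta)}$. If $k=o(\delta^{5/3})$, it is absorbed by Lemma~\ref{lem:dense}. There are $O(\delta^2)$ terms and $\eps$ is arbitrary, so $h(k,\delta)\le k^Ce^{o(\delta)}M$.

\subsection{The lower bound}

We take sums of graphs from three families.

\paragraph{Random graphs.}
Choose $D+1$ independent uniform bijections between $m$ black and $m$ white vertices. With probability tending to $1$, the graph is connected and has no two vertices joined by $D$ edges. Its mean number of faces is $O(\log m)$. By Markov's inequality and the pigeonhole principle, some degree $\delta'\in[gm-C\log(m+2),\,gm]$ satisfies $h^*(m,\delta')\ge(m!)^{D-1}$ when $m$ is large. By (B),
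\begin{equation}\label{eq:L1}
h(k',\delta')\ge k^{-C}\,(m!)^{D-1}\binom{(D+1)k'}{k'-m}\qquad\text{for } m\le k'\le k .
\end{equation}
For bounded $m$ this holds with $\delta'=0$.

\paragraph{Cubic networks.}
Let $\delta=o(k)$ and $1\le q+c\le\delta$. Take a cubic diagram of type $(q,c)$. Put a ring at the root, regular blocks at the other vertices, and broken chains on the $B_0$ edges. These are the dominant graphs of \cite[Section 9.2]{GS}. They have no melons, their degree is $Dq+(D-2)c$, and their decomposition into blocks is the given one.

Use only necklaces of size at most $C_\eps$ and chains of at least $C_\eps$ dipoles. By \eqref{eq:bp} and \eqref{eq:v1}, for $n\ge 2C_\eps B_0$,
\[
h^*\big(n,Dq+(D-2)c\big)\ge C^{-1}e^{-\eps B_0}\,\tau(q,c)\,(D+1)^qv_1^c\,D^n\binom{n-C_\eps B_0}{B_0-1}.
\]
Take $n=\lfloor\sqrt{2\kappa kB_0}\rfloor$, so that $B_0\ll n\ll k$. Then (B), \eqref{eq:psi} and Lemma~\ref{lem:cubic} give
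\begin{equation}\label{eq:L2}
h\big(k,Dq+(D-2)c\big)\ge k^{-C}e^{-o(\delta)}\,z_0^{-k}\,\frac{(\alpha k^3)^{q/2}}{\sqrt{q!}}\,\frac{(\beta k)^c}{c!}.
\end{equation}
This also holds for $q=c=0$.

\paragraph{Adjusting graphs.}
There are graphs of degrees $D-2$ and $D$ with sizes $2$ and $3$. So there is a constant $d_0$ such that every $d\ge d_0$, even if $D$ is even, is the degree of a graph of size at most $2d$.

\medskip
Suppose first that $k=o(\delta^{5/3})$. Take $m=m_0-d_0$ and the corresponding $\delta'$. The remainder $\delta-\delta'$ lies between $d_0$ and $C\log k$, so it is the degree of an adjusting graph of size $k_3=O(\log k)$. The hypothesis $\delta\le gk-C_0\log k$ ensures that $k-k_3\ge m$. By \eqref{eq:sum} and \eqref{eq:L1},
\[
h(k,\delta)\ge k^{-C\log k}\,W(m_0,0,0),
\]
and this is at least $e^{-o(\delta)}M$ by Lemma~\ref{lem:dense}.

Suppose now that $\delta=o(k)$. Take a maximizing triple and decrease each entry by $d_0$, stopping at $0$. This changes $W$ by a factor $k^{O(1)}$, and it gives a tight triple with $gm+Dq+(D-2)c\le\delta-d_0$. We take the sum of three graphs:
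\begin{itemize}
\item a graph counted by \eqref{eq:L1}, of size $k_1=\lceil\sqrt{\delta k}\rceil$;
\item an adjusting graph of size $k_3=O(\log\delta)$, which makes the total degree $\delta$;
\item a graph counted by \eqref{eq:L2}, of size $k_2=k-k_1-k_3$.
\end{itemize}
Since $\delta\ll k_1\ll k$, equation \eqref{eq:psi} gives
\[
\binom{(D+1)k_1}{k_1-m}=k^{O(1)}e^{o(\delta)}z_0^{-k_1}D^{-m},
\]
and likewise with $k$ in place of $k_1$. Also $(k_2/k)^{3q/2+c}z_0^{k_3}=e^{o(\delta)}$. By \eqref{eq:sum}, $h(k,\delta)\ge k^{-C}e^{-o(\delta)}M$. This proves Theorem~\ref{thm:main}. \qed

\section{Dominant regimes}\label{sec:phases}

We prove Corollary~\ref{cor:phases}. Part (a) is Theorem~\ref{thm:main} combined with Lemma~\ref{lem:dense}.

In parts (b) and (c) we have $\delta=o(k^{3/5})$. Put $(x_1,x_2,x_3)=(gm,\,Dq,\,(D-2)c)$. By \eqref{eq:psi} and Stirling's formula,
\[
W(m,q,c)=k^{O(1)}e^{o(\delta)}\,z_0^{-k}\prod_{i=1}^3N_i^{x_i}\,(x_i/\delta)^{a_ix_i},
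\]
where the $a_i$ are constants, $N_1$ is a constant multiple of $\delta^{2/D}$, and
\[
N_2=(e\alpha Dk^3/\delta)^{1/(2D)},\qquad N_3=(e\beta(D-2)k/\delta)^{1/(D-2)} .
\]
Suppose that one $N_i$ exceeds the other two by a factor $Y\to\infty$. Giving a share $y$ of the degree to the other two then multiplies $N_i^\delta$ by at most $k^C\,(C\delta/y)^{Cy}\,Y^{-y}\le k^Ce^{o(\delta)}$. Hence $M=k^{O(1)}e^{o(\delta)}z_0^{-k}N_i^\delta$.

Up to constant factors,
\[
N_2/N_1=(k^3/\delta^5)^{1/(2D)},\qquad N_3/N_2=(k^{6-D}/\delta^{D+2})^{1/(2D(D-2))}.
\]
So $N_2$ dominates in range (b), and $N_3$ dominates in range (c). \qed

\begin{thebibliography}{99}
\bibitem{Bo} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.
\bibitem{BL} T. Budzinski and B. Louf, Local limits of uniform triangulations in high genus, \emph{Invent. Math.} 223 (2021); arXiv:1902.00492.
\bibitem{Ca} A. Carrance, Uniform random colored complexes, arXiv:1705.11103.
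\bibitem{CG} M. R. Casali and L. Grasselli, Combinatorial properties of the G-degree, arXiv:1707.09031.
\bibitem{CP} G. Chapuy and G. Perarnau, On the number of coloured triangulations of $d$-manifolds, arXiv:1807.01022.
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
\bibitem{FLT} \'E. Fusy, L. Lionni and A. Tanasa, Combinatorial study of graphs arising from the Sachdev--Ye--Kitaev model, arXiv:1810.02146.
\bibitem{Ga} C. Gagliardi, Extending the concept of genus to dimension $n$, \emph{Proc. Amer. Math. Soc.} 81 (1981).
\bibitem{Gur} R. Gurau, The complete $1/N$ expansion of colored tensor models in arbitrary dimension, arXiv:1102.5759.
\bibitem{GS} R. Gurau and G. Schaeffer, Regular colored graphs of positive degree, \emph{Ann. Inst. Henri Poincar\'e D} 3 (2016), 257--320; arXiv:1307.5279.
\bibitem{KOR} W. Kami\'nski, D. Oriti and J. P. Ryan, Towards a double-scaling limit for tensor models: probing sub-dominant orders, arXiv:1304.6934.
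\bibitem{SE} P. Salamon and P. Erd\H{o}s, The solution to a problem of Gr\"unbaum, \emph{Canad. Math. Bull.} 31 (1988).
\bibitem{Wr} E. M. Wright, The number of connected sparsely edged graphs, \emph{J. Graph Theory} 1 (1977).
\end{thebibliography}
\end{document}
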